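\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pd}{\Phi_{\mathrm{d}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimF}{\dim_{\mathrm{F}}}

\begin{document}

\title[Robust exponential attractors from three energy estimates]{Robust exponential attractors for some fourth-order evolution equations from three energy estimates}
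\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldys, Soenjaya, and Tran showed that in dimensions $d\leq 2$ the Landau--Lifshitz--Baryakhtar equation and the convective Cahn--Hilliard/Allen--Cahn equation have exponential attractors in $H^1$ which are robust as the coefficient $\ve$ of the fourth-order term tends to zero. We give a short proof of this theorem. It rests on two a priori estimates and one $L^2$ estimate for the difference of two solutions. It needs no higher-order energy estimate, no smoothing property for differences, and no abstract theorem on exponential attractors. The proof also admits the cubic term of the anisotropy field, gives H\"older continuity of the attractors between any two values of $\ve$, and covers $d=3$ when $\ve$ stays away from zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and self-contained construction of robust exponential attractors for the class of fourth-order equations studied by Goldys, Soenjaya, and Tran~\cite{GST}.

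The problem is the following. Let $\mathscr{O}\subset\bb{R}^d$, $d\leq 3$, be a smooth bounded domain with outward normal $n$, and let $m\in\{1,3\}$. We seek $u(t):\mathscr{O}\to\bb{R}^m$ such that
\begin{subequations}\label{equ:main}
\begin{alignat}{2}
&\partial_t u=(\sigma-\ve\Delta)\big(H+\Pd u\big)-\gamma u\times\big(H+\Pd u\big)+\mathcal{R}(u)+\mathcal{S}(u)
&\quad&\text{in }(0,\infty)\times\mathscr{O},\\
&H=\Delta u+\kappa_1u-\kappa_2|u|^2u+\lambda_1(e\cdot u)e-\lambda_2(e\cdot u)^3e
&&\text{in }(0,\infty)\times\mathscr{O},\\
&u(0)=u_0 &&\text{in }\mathscr{O},\\
&\partial_n u=0,\quad \ve\,\partial_n H=0 &&\text{on }(0,\infty)\times\partial\mathscr{O}.
\end{alignat}
\end{subequations}
The demagnetising field $\Pd$, the convective term $\mathcal{R}$, and the source $\mathcal{S}$ are described in Section~\ref{subsec:assum}.

For $m=3$, this is the Landau--Lifshitz--Baryakhtar (LLBar) equation~\cite{Bar84} with spin torques, a model of ferromagnets at high temperature. At $\ve=0$ it becomes the quasilinear Landau--Lifshitz--Bloch (LLB) equation~\cite{Gar97}. For $m=1$, the cross products, $\Pd$, $\lambda_1$, and $\lambda_2$ are absent. Then \eqref{equ:main} is a convective version of the Cahn--Hilliard/Allen--Cahn equation~\cite{KarKat07}, and its limit at $\ve=0$ is the convective Allen--Cahn equation.

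We briefly review earlier work. Global solutions of the basic LLB and LLBar models were constructed in~\cite{Le16} and~\cite{SoeTra23}, respectively. For the full problem with $\ve>0$, well-posedness and the existence of global and exponential attractors are due to~\cite{GST}. That paper culminates in \cite[Theorem~5.4]{GST}: if $d\leq2$ and $\lambda_2=0$, there are exponential attractors $\mathcal{M}_\ve$, $\ve\in[0,\sigma/\kappa_1]$, with uniform dimension and rate of attraction, which are H\"older continuous at $\ve=0$. The proof given there, which is the only one we know, derives $\ve$-independent bounds up to $H^4$ and estimates for differences of solutions up to $H^2$. It then applies an abstract theorem from~\cite{EMZ04}.

Exponential attractors were introduced in~\cite{EFNT94}. They are usually built by iterated coverings, starting from a squeezing or smoothing property~\cite{EFNT94,EMZ00}. That a covering condition is all one needs was shown in~\cite{Pra03}; see also~\cite{CzaSon25}. Continuous dependence on a parameter is treated in~\cite{EMZ04,EfeYag05}. The method of $\ell$-trajectories~\cite{MalPra02} works with time-integrated bounds on differences, as we do, but it also needs a bound on the time derivative of a difference; see~\cite{PPZ26} for a recent example.

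We prove the following, for $\ve\geq0$ if $d\leq2$ and for $\ve>0$ if $d=3$:
\begin{enumerate}[(i)]
\item problem \eqref{equ:main} has a unique global weak solution (Theorem~\ref{the:sol});
\item the solution semigroup has a connected global attractor in $H^1$ (Theorem~\ref{the:attractor});
\item there are exponential attractors in $H^1$ whose dimension and rate of attraction are uniform in $\ve$, and which are H\"older continuous in $\ve$, on each compact interval of such $\ve$ (Theorem~\ref{the:robust}).
\end{enumerate}
Item (iii) is the main result. It contains \cite[Theorems~5.3 and~5.4]{GST}, and it does not require $\lambda_2=0$. Appendix~\ref{sec:app}, which is not used elsewhere, derives strong solutions, attractors in $H^2$, and a dimension bound for $d=3$. The convergence to equilibrium in \cite[Theorem~4.10]{GST} is a separate question, which we do not treat.

The equation enters the proof through three estimates. We test it with $u$, we test it with $H$, and we test the equation for a difference $w$ with $w$. These multipliers are all used in~\cite{GST}; here the resulting estimates are made uniform in $\ve$. Three soft arguments replace the rest of the analysis.

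First, we apply the difference estimate to a solution and its own time translate. This classical device gives H\"older continuity in time with exponent $2/3$. Since $2/3>1/2$, a dyadic decomposition of the kind used in real interpolation~\cite{BerLof76} then bounds the solution in $H^{9/8}$. It is therefore enough to construct the attractors in $L^2$ (Proposition~\ref{pro:reg}).

Second, the difference estimate controls $w$ in $H^1$ only on average in time. However, among finitely many trajectories, at least half are close in $H^1$ to a given one at a \emph{common} time, and this suffices to bound covering numbers (Lemma~\ref{lem:count}). We have not seen this counting argument elsewhere.

Third, we generate all the attractors from the \emph{same} countable set of initial data, so that their continuity in $\ve$ follows from that of the solutions. This adapts the idea in~\cite{EMZ04} of carrying the nets of the limit problem over to the perturbed one.

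\section{Preliminaries}

\subsection{Notations}
All function spaces consist of $\bb{R}^m$-valued functions on $\mathscr{O}$. The norm and inner product of $L^2$ are written $\|\cdot\|$ and $\ip{\cdot}{\cdot}$, and the latter also denotes duality pairings. Let $A=-\Delta$ with the Neumann boundary condition. For $s\in\bb{R}$, let $V^s$ be the associated Hilbert scale, with norm
\[
\|v\|_s:=\|(I+A)^{s/2}v\|.
\]
Thus $V^1=H^1$ and $V^2=\{v\in H^2:\partial_nv=0\}$, and $\|\cdot\|_k$ is equivalent to the $H^k$ norm on $V^k$ for $k\in\bb{N}$. The embedding $V^s\subset V^{s'}$ is compact for $s>s'$.

For sets $X$ and $Y$ we put $\dist(X,Y):=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_1$, and we define $\dist_0$ in the same way with the $L^2$ norm. Further, $\dist_{\mathrm{sym}}(X,Y):=\max\{\dist(X,Y),\dist(Y,X)\}$. The fractal dimension of a compact set $X\subset H^1$ is
\[
\dimF X:=\limsup_{r\to0^+}\frac{\log N_r(X)}{\log(1/r)},
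\]
where $N_r(X)$ is the least number of $H^1$-balls of radius $r$ that cover $X$.

Positive constants $c$ and $C$ may change from line to line. They depend only on $\mathscr{O}$ and on the data fixed in Section~\ref{subsec:assum}, and any further dependence is shown by a subscript. In particular, they do not depend on $\ve$.

\subsection{Formulation of the problem and assumptions}\label{subsec:assum}
The convective term is
\[
\mathcal{R}(u):=
\begin{cases}
\beta_1(\nu\cdot\nabla)u+\chi u\sum_{j=1}^d\partial_ju, & m=1,\\
\beta_1(\nu\cdot\nabla)u+\beta_2u\times(\nu\cdot\nabla)u+\chi\sum_{j=1}^d\partial_j(u_ju), & m=3.
\end{cases}
\]
We make the following assumptions, all of which hold in the setting of \cite[Section~2]{GST}.
\begin{enumerate}
\item The parameter $\ve$ ranges over a fixed interval $J=[\ve_*,\ve^*]\subset[0,\infty)$. If $d=3$, we require $\ve_*>0$.
\item We have $\sigma,\kappa_2>0$, $\lambda_2\geq0$, $|e|=1$, $\nu\in L^\infty(\mathscr{O};\bb{R}^d)$, and
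\begin{equation}\label{equ:chi}
2\chi^2<\kappa_2\sigma^2.
\end{equation}
The other coefficients are arbitrary real numbers.
\item The operator $\Pd$ is linear and bounded on each of $L^2$, $L^4$, and $H^2$. These are classical properties of the demagnetising field~\cite[Lemma~2.3]{CarFab01}, and we use no others.
\item The source satisfies $|\mathcal{S}(v)|\leq C|v|(1+|v|)$ pointwise, and
\[
\|\mathcal{S}(v)-\mathcal{S}(z)\|\leq C\big(1+\|v\|_{L^\infty}+\|z\|_{L^\infty}\big)\|v-z\|,\qquad v,z\in L^\infty.
\]
\end{enumerate}

For $\xi\in\bb{R}^m$, let
\[
W(\xi):=\tfrac{\kappa_2}{4}|\xi|^4-\tfrac{\kappa_1}{2}|\xi|^2+\tfrac{\lambda_2}{4}(e\cdot\xi)^4-\tfrac{\lambda_1}{2}(e\cdot\xi)^2+C_0,\qquad f:=\nabla W,
\]
where $C_0$ is chosen so that $W\geq1$. Then $f(0)=0$ and
\begin{equation}\label{equ:f}
f(\xi)\cdot\xi\geq\kappa_2|\xi|^4-C|\xi|^2,\qquad (\kappa_2|\xi|^2-C)I\leq f'(\xi)\leq C(1+|\xi|^2)I.
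\end{equation}
The energy $\En(v):=\frac12\|\nabla v\|^2+\int_{\mathscr{O}}W(v)$ is comparable to $1+\|v\|_1^2+\|v\|_{L^4}^4$. Put
\[
H(v):=-Av-f(v),\qquad G_\ve(v):=\sigma\Pd v-\ve\Delta\Pd v-\gamma v\times\Pd v+\mathcal{R}(v)+\mathcal{S}(v).
\]
With $A$ extended by duality to a map $L^2\to V^{-2}$, problem \eqref{equ:main} reads
\begin{equation}\label{equ:abs}
\partial_tu=F_\ve(u):=(\sigma+\ve A)H(u)-\gamma u\times H(u)+G_\ve(u).
\end{equation}

\begin{definition}\label{def:weak}
A \emph{weak solution} with initial value $u_0\in H^1$ is a function $u$ which, for every $T>0$, belongs to $L^\infty(0,T;H^1)\cap L^2(0,T;V^2)\cap H^1(0,T;V^{-1})$, satisfies \eqref{equ:abs} in $V^{-2}$ for almost every $t$, and has $u(0)=u_0$.
\end{definition}

Functions in this class are continuous with values in $L^2$, and they satisfy $\ddt\|u\|^2=2\ip{\partial_tu}{u}$.

\subsection{Auxiliary results}
We use the embeddings $H^1\subset L^6$ and $V^2\subset W^{1,6}\subset L^\infty$, the interpolation inequality $\|v\|_{(1-\theta)s+\theta s'}\leq\|v\|_s^{1-\theta}\|v\|_{s'}^{\theta}$, and the inequalities of Agmon and Ladyzhenskaya:
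\begin{alignat}{2}
\|v\|_{L^\infty}^2&\leq C\|v\|_1\|v\|_2 &\qquad&(d\leq3),\label{equ:agmon}\\
\|v\|_{L^4}^2\leq C\|v\|\|v\|_1,\qquad \|\nabla v\|_{L^4}^2&\leq C\|v\|_1\|v\|_2 &&(d\leq2).\label{equ:lady}
\end{alignat}
All the facts that we need about the lower-order terms are in the next lemma.

\begin{lemma}
For $v,z\in V^2$,
\begin{align}
\ip{\mathcal{R}(v)}{v}&\leq\tfrac{\sqrt3}{2}\sigma\big(\|\nabla v\|^2+\kappa_2\|v\|_{L^4}^4\big)+C\|v\|\|\nabla v\|,\label{equ:R}\\
\|G_\ve(v)\|^2&\leq C\big(\En(v)+\ve\|v\|_2^2+\||v||\nabla v|\|^2\big),\label{equ:G}\\
\|G_\ve(v)-G_\ve(z)\|&\leq C\big(1+\|v\|_2+\|z\|_2\big)\|v-z\|_1+C\ve\|v-z\|_2,\label{equ:Glip}\\
\|f(v)\|_1+\|G_\ve(v)\|&\leq C\big(1+\|v\|_1^2\big)\|v\|_2.\label{equ:fG}
\end{align}
\end{lemma}

\begin{proof}
The $\beta_2$-term in $\mathcal{R}(v)$ is orthogonal to $v$, and the $\beta_1$-term contributes at most $C\|v\|\|\nabla v\|$ to \eqref{equ:R}. For $m=3$,
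\[
\Big|v\cdot\sum_j\partial_j(v_jv)\Big|=\Big|\sum_{i,j}\big(|v|^2\delta_{ij}+v_iv_j\big)\partial_jv_i\Big|\leq\sqrt6\,|v|^2|\nabla v|,
\]
and for $m=1$ the corresponding bound holds with $\sqrt d$ in place of $\sqrt 6$. By \eqref{equ:chi} we have $\sqrt6|\chi|\leq\sigma\sqrt{3\kappa_2}$, so Young's inequality gives \eqref{equ:R}.

Next, with $w=v-z$, we have pointwise
\[
|\mathcal{R}(v)-\mathcal{R}(z)|\leq C(1+|v|)|\nabla w|+C|w||\nabla z|,
\]
and $\|v\times\Pd v-z\times\Pd z\|\leq C(\|v\|_{L^4}+\|z\|_{L^4})\|w\|_{L^4}$. These bounds and the assumptions on $\Pd$ and $\mathcal{S}$ give \eqref{equ:Glip} and, with $z=0$, also \eqref{equ:G}. Finally, \eqref{equ:fG} follows from \eqref{equ:Glip} with $z=0$ and from $\|f(v)\|_1\leq C\|1+|v|^2\|_{L^3}\|v\|_{W^{1,6}}$.
\end{proof}

\subsection{Faedo--Galerkin method}
Let $\Pi_n$ be the orthogonal projection onto the span of the first $n$ eigenfunctions of $A$. It commutes with $A$ and is a contraction on each $V^s$. The approximation $u_n=\Pi_nu_n$ solves
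\begin{equation}\label{equ:gal}
\partial_tu_n=(\sigma+\ve A)H_n+\Pi_n\big(G_\ve(u_n)-\gamma u_n\times H_n\big),\qquad H_n:=\Pi_nH(u_n),\qquad u_n(0)=\Pi_nu_0.
\end{equation}
This ordinary differential equation has a locally Lipschitz right-hand side. Its solution is global by \eqref{equ:est1} below.

\section{Uniform estimates}

We begin with the two a priori estimates.

\begin{proposition}\label{pro:apriori}
There is $\rho>0$ with the following property. For each $K>0$ there are $C_K$ and $t_K$ such that, if $\|u_0\|_1\leq K$, $\ve\in J$, and $n\in\bb{N}$, then
\begin{alignat}{2}
\|u_n(t)\|_1^2+\int_t^{t+1}\big(\|u_n\|_2^2+\ve\|H_n\|_1^2+\|\partial_tu_n\|_{-1}^2\big)\ds&\leq C_K,&\qquad&t\geq0,\label{equ:bound}\\
\|u_n(t)\|_1&\leq\rho,&&t\geq t_K.\label{equ:absorb}
\end{alignat}
\end{proposition}

\begin{proof}
We write $u$ for $u_n$ and $\En$ for $\En(u_n)$, and we set $a:=\En+\ve\|u\|_2^2+\ve\||u||\nabla u|\|^2$. Testing \eqref{equ:gal} with $u$ gives
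\[
\frac12\ddt\|u\|^2+\sigma\|\nabla u\|^2+\sigma\ip{f(u)}{u}+\ve\|Au\|^2+\ve\ip{f'(u)\nabla u}{\nabla u}=\ip{G_\ve(u)}{u}.
\]
By \eqref{equ:f}, \eqref{equ:R}, and $\|\nabla u\|^2\leq\|u\|\|u\|_2$,
\begin{multline*}
\frac12\ddt\|u\|^2+\Big(1-\frac{\sqrt3}{2}\Big)\sigma\big(\|\nabla u\|^2+\kappa_2\|u\|_{L^4}^4\big)+\ve\|Au\|^2+\ve\kappa_2\||u||\nabla u|\|^2\\
\leq C\big(\|u\|^2+\|u\|_{L^3}^3+\|u\|\|\nabla u\|+\ve\|u\|\|u\|_2\big).
\end{multline*}
Young's inequality turns this into $\ddt\|u\|^2+ca\leq C$. Since $\|u\|^2\leq Ca$, we obtain
\begin{equation}\label{equ:est1}
\|u(t)\|^2+\int_t^{t+1}a\ds\leq C\big(1+e^{-ct}\|u_0\|^2\big),\qquad t\geq0.
\end{equation}

Next we test \eqref{equ:gal} with $H_n$. As $\ddt\En=-\ip{\partial_tu}{H_n}$, this gives
\[
\ddt\En+\sigma\|H_n\|^2+\ve\|\nabla H_n\|^2=-\ip{G_\ve(u)}{H_n}.
\]
Moreover, \eqref{equ:f} implies
\[
\|Au\|^2=-\ip{H_n}{Au}-\ip{f'(u)\nabla u}{\nabla u}\leq\|H_n\|\|Au\|+C\|\nabla u\|^2,
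\]
so that $\|u\|_2^2\leq C(\|H_n\|^2+\En)$. With $b:=\|u\|_2^2+\|H_n\|^2+\ve\|H_n\|_1^2$, it follows from \eqref{equ:G} that
\begin{equation}\label{equ:est2pre}
\ddt\En+cb\leq Ca+C\||u||\nabla u|\|^2.
\end{equation}
If $d=3$, the last term is at most $Ca$, because $\ve\geq\ve_*>0$. If $d\leq2$, then by \eqref{equ:lady} it is at most
\[
C\|u\|_{L^4}^2\|u\|_1\|u\|_2\leq\frac c2\,b+C\En^2.
\]
Since $c\leq\En\leq a$, in both cases
\begin{equation}\label{equ:est2}
\ddt\En+cb\leq Ca\En.
\end{equation}
Hence $\En(t)\leq\En(s)\exp\big(C\int_s^ta\big)$ for $s\leq t$. For $t\leq1$ we take $s=0$. For $t\geq1$ we average over $s\in(t-1,t)$ and get
\[
\En(t)\leq\Big(\int_{t-1}^ta\Big)\exp\Big(C\int_{t-1}^ta\Big).
\]
By \eqref{equ:est1}, this proves $\En(t)\leq C_K$ for all $t$, and also \eqref{equ:absorb}. Integrating \eqref{equ:est2} now gives $\int_t^{t+1}b\leq C_K$. Finally, \eqref{equ:gal}, \eqref{equ:fG}, and $L^{6/5}\subset V^{-1}$ show that
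\[
\|\partial_tu\|_{-1}\leq C\big((1+\|u\|_{L^3})\|H_n\|+\ve\|H_n\|_1+\|G_\ve(u)\|\big)\leq C_Kb^{1/2}.\qedhere
\]
\end{proof}

The third estimate treats a change of the initial value and a change of $\ve$ at the same time.

\begin{lemma}\label{lem:diff}
Let $u$ and $v$ be weak solutions with parameters $\ve,\ve'\in J$, and let $w:=u-v$. Then
\begin{equation}\label{equ:est3}
\ddt\|w\|^2+\sigma\|w\|_1^2\leq C\Gamma\big(\|w\|^2+|\ve-\ve'|\big),
\end{equation}
where $\Gamma:=(1+\|u\|_1^2+\|v\|_1^2)(1+\|u\|_2^2+\|v\|_2^2)$.
\end{lemma}

\begin{proof}
We have $\frac12\ddt\|w\|^2=\ip{F_\ve(u)-F_\ve(v)}{w}+\ip{F_\ve(v)-F_{\ve'}(v)}{w}$. By \eqref{equ:fG}, the last term satisfies
\[
\ip{F_\ve(v)-F_{\ve'}(v)}{w}=(\ve-\ve')\big(\ip{H(v)}{Aw}-\ip{\Delta\Pd v}{w}\big)\leq C\Gamma|\ve-\ve'|.
\]
Let $q:=f(u)-f(v)$ and $M:=1+\|u\|_{L^\infty}+\|v\|_{L^\infty}$. Then $\|q\|\leq CM^2\|w\|$, and $M^4\leq C\Gamma$ by \eqref{equ:agmon}. Since $H(u)-H(v)=-Aw-q$ and $w\times H(u)$ is orthogonal to $w$,
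\[
\ip{F_\ve(u)-F_\ve(v)}{w}=-\sigma\|\nabla w\|^2-\ve\|Aw\|^2+I_1+I_2,
\]
where
\[
I_1:=-\ip{q}{(\sigma+\ve A)w}+\gamma\ip{v\times q}{w}+\ip{G_\ve(u)-G_\ve(v)}{w},\qquad I_2:=\gamma\ip{v\times Aw}{w}.
\]
The bound on $q$ and \eqref{equ:Glip} give
\[
|I_1|\leq C\Gamma\|w\|^2+C\Gamma^{1/2}\big(\|w\|_1+\ve\|w\|_2\big)\|w\|.
\]
If $d=3$, then $|I_2|\leq CM\|w\|_2\|w\|$, which obeys the same bound because $\ve\geq\ve_*>0$. If $d\leq2$, we integrate by parts and use \eqref{equ:lady}:
\[
|I_2|=\Big|\gamma\sum_j\ip{\partial_jw}{w\times\partial_jv}\Big|\leq C\|w\|_1\|w\|_{L^4}\|\nabla v\|_{L^4}\leq C\Gamma^{1/4}\|w\|_1^{3/2}\|w\|^{1/2}.
\]
In both cases Young's inequality yields $|I_1|+|I_2|\leq\frac\sigma2\|w\|_1^2+\ve\|Aw\|^2+C\Gamma\|w\|^2$, and \eqref{equ:est3} follows.
\end{proof}

These estimates give well-posedness.

\begin{theorem}\label{the:sol}
For each $\ve\in J$ and $u_0\in H^1$ there is a unique weak solution $u(t)=:S_\ve(t)u_0$. It satisfies \eqref{equ:bound} and \eqref{equ:absorb} with $(u,H(u))$ in place of $(u_n,H_n)$, where the term $\ve\|H(u)\|_1^2$ is omitted if $\ve=0$. If $\ve>0$, then $u\in L^2(0,T;V^3)$ for all $T$.

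Moreover, for each $K$ there is $L=L_K\geq2$ such that, whenever $\|u_0\|_1,\|v_0\|_1\leq K$, the difference $w(t):=S_\ve(t)u_0-S_{\ve'}(t)v_0$ satisfies
\begin{alignat}{2}
\|w(t)\|&\leq L^k\big(\|w(s)\|+|\ve-\ve'|^{1/2}\big),&\qquad&0\leq s\leq t\leq s+k,\quad k\in\bb{N},\label{equ:lip}\\
\int_t^{t+1}\|w\|_1^2\ds&\leq L^2\|w(t)\|^2,&&t\geq0,\quad\ve=\ve'.\label{equ:avg}
\end{alignat}
\end{theorem}

\begin{proof}
By \eqref{equ:bound} and the Aubin--Lions--Simon lemma~\cite[Corollary~4]{Sim87}, a subsequence of $u_n$ converges to some $u$, for every $T$, weakly in $L^2(0,T;V^2)\cap H^1(0,T;V^{-1})$ and strongly in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Since $\|f(u_n)-f(u)\|\leq C_K\|u_n-u\|_1$, we have $H_n\rightharpoonup H(u)$ in $L^2(0,T;L^2)$. Hence $u_n\times H_n\to u\times H(u)$ in the sense of distributions, with a bound in $L^2(0,T;L^{3/2})$. By \eqref{equ:Glip}, $G_0(u_n)\to G_0(u)$ in $L^1(0,T;L^2)$, and the linear term $\Delta\Pd u_n$ converges weakly in $L^2(0,T;L^2)$. Testing \eqref{equ:gal} with a fixed eigenfunction and passing to the limit, we see that $u$ is a weak solution.

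The bounds persist by weak lower semicontinuity. If $\ve>0$, then \eqref{equ:bound} and \eqref{equ:fG} give $Au=-H(u)-f(u)\in L^2(0,T;H^1)$, so $u\in L^2(0,T;V^3)$.

For any two weak solutions, $\Gamma$ is locally integrable. Gronwall's inequality applied to \eqref{equ:est3} therefore gives
\[
\|w(t)\|^2+\sigma\int_s^t\|w\|_1^2\leq\big(\|w(s)\|^2+|\ve-\ve'|\big)\exp\Big(C\int_s^t\Gamma\Big).
\]
This proves uniqueness. It also proves \eqref{equ:lip} and \eqref{equ:avg}, since $\int_s^{s+1}\Gamma\leq C_K$ by \eqref{equ:bound}.
\end{proof}

By uniqueness, $S_\ve(t)$ is a semigroup on $H^1$. For $\ve>0$, the extra regularity shows that our solutions are those of \cite[Definition~2.1]{GST}.

\section{Global attractor}

\subsection{Regularity from time translation}
The next proposition takes the place of all higher-order energy estimates.

\begin{proposition}\label{pro:reg}
Let $\ve\in J$, $\|u_0\|_1\leq K$, and $u(t)=S_\ve(t)u_0$. For $0<\tau\leq1$, $t\geq\tau$, and $0<h\leq1$,
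\begin{align}
\|u(t+h)-u(t)\|&\leq C_{K,\tau}h^{2/3},\label{equ:holder}\\
\|u(t)\|_{9/8}&\leq C_{K,\tau}.\label{equ:reg}
\end{align}
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $K$ and $\tau$. Let $w(s):=u(s+h)-u(s)$ and $I:=(t-\tau,t)$. By \eqref{equ:bound},
\[
\|w\|_{L^2(I;V^{-1})}\leq Ch,\qquad \|w\|_{L^2(I;V^2)}\leq C.
\]
Since $\|w\|\leq\|w\|_{-1}^{2/3}\|w\|_2^{1/3}$, H\"older's inequality gives $\|w\|_{L^2(I;L^2)}\leq Ch^{2/3}$. On the other hand, $w$ is the difference of two solutions with initial values bounded in $H^1$. Thus \eqref{equ:lip} gives $\|w(t)\|\leq C\|w(s)\|$ for all $s\in I$. Averaging over $s$ proves \eqref{equ:holder}.

By \eqref{equ:bound} again, for each $j\geq0$ there is $s_j\in[t,t+2^{-j}]$ with $\|u(s_j)\|_2^2\leq C2^j$. Put $z_j:=u(s_{j+1})-u(s_j)$. Then $\|z_j\|_2\leq C2^{j/2}$, and $\|z_j\|\leq C2^{-2j/3}$ by \eqref{equ:holder}. Therefore
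\[
\|z_j\|_{9/8}\leq\|z_j\|^{7/16}\|z_j\|_2^{9/16}\leq C2^{-7j/24+9j/32}=C2^{-j/96}.
\]
The series $u(s_0)+\sum_{j\geq0}z_j$ thus converges in $V^{9/8}$ to an element of norm at most $C$. Its sum in $L^2$ is $u(t)$, which proves \eqref{equ:reg}.
\end{proof}

We shall combine \eqref{equ:reg} with the interpolation inequality
\begin{equation}\label{equ:interp}
\|v\|_1\leq\|v\|^{1/9}\|v\|_{9/8}^{8/9}.
\end{equation}

\subsection{Existence of global attractor}
A \emph{global attractor} is a compact invariant set $\mathcal{A}\subset H^1$ such that $\dist(S_\ve(t)D,\mathcal{A})\to0$ as $t\to\infty$ for every bounded $D\subset H^1$. We recall that a strongly continuous semigroup on a Banach space has a connected global attractor if it has a compact absorbing set~\cite[Chapter~I, Theorem~1.1]{Tem97}.

\begin{theorem}\label{the:attractor}
For each $\ve\in J$, the semigroup $S_\ve(t)$ is strongly continuous on $H^1$ and has a connected global attractor $\mathcal{A}_\ve$.
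\end{theorem}

\begin{proof}
By \eqref{equ:lip} and \eqref{equ:holder}--\eqref{equ:interp}, the map $(t,u_0)\mapsto S_\ve(t)u_0$ is continuous from $(0,\infty)\times H^1$ to $H^1$. It remains to check continuity of $u$ at $t=0$. If $\ve>0$, this follows from the embedding $L^2(0,T;V^3)\cap H^1(0,T;V^{-1})\subset C([0,T];V^1)$. If $\ve=0$, then $a=\En\leq C_K$ in \eqref{equ:est2}, and letting $n\to\infty$ gives $\En(u(t))\leq e^{C_Kt}\En(u_0)$. As $t\to0$, we have $u(t)\to u_0$ weakly in $H^1$ and strongly in $L^4$. Hence $\limsup_{t\to0}\|\nabla u(t)\|\leq\|\nabla u_0\|$, and the convergence is strong in $H^1$.

By \eqref{equ:absorb} and \eqref{equ:reg}, some closed ball of $V^{9/8}$ is absorbing. This ball is compact in $H^1$.
\end{proof}

\section{Exponential attractors}

\begin{definition}
An \emph{exponential attractor} for $S_\ve(t)$ is a compact set $\mathcal{M}\subset H^1$ of finite fractal dimension such that $S_\ve(t)\mathcal{M}\subset\mathcal{M}$ for all $t\geq0$ and such that, for some $\alpha>0$, every bounded $D\subset H^1$ satisfies $\dist(S_\ve(t)D,\mathcal{M})\leq C_De^{-\alpha t}$ for all $t\geq0$.
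\end{definition}

Throughout this section, $B:=\{v:\|v\|_1\leq\rho\}$ and $L:=L_\rho$. We fix an integer $T\geq t_\rho$, so that $S_\ve(t)B\subset B$ for all $t\geq T$ and $\ve\in J$. By \eqref{equ:reg}, there is a closed ball $\mathcal{K}$ of $V^{9/8}$ which contains $S_\ve(t)B$ for all $t\geq1$ and $\ve\in J$. It is compact in $H^1$, and \eqref{equ:interp} gives
\begin{equation}\label{equ:upgrade}
\dist(X,Y)\leq C\dist_0(X,Y)^{1/9},\qquad X,Y\subset\mathcal{K}.
\end{equation}

For $\delta>0$, let $P(\delta)$ be the largest number of points in the unit ball of $H^1$ whose mutual $L^2$-distances exceed $\delta$. This number is finite by Rellich's theorem. We set $N:=2P\big(1/(4L^2)\big)$.

\begin{lemma}\label{lem:count}
Let $\ve\in J$, $t\geq0$, $r>0$, $y\in B$, and $E:=\{x\in B:\|S_\ve(t)x-S_\ve(t)y\|\leq r\}$. There is a set $E'\subset E$ of at most $N$ points such that
\[
\dist_0\big(S_\ve(t+1)E,\,S_\ve(t+1)E'\big)\leq r/2.
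\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_p\in E$ be points whose images under $S_\ve(t+1)$ have mutual $L^2$-distances greater than $r/2$. We show that $p\leq N$; a maximal such family then serves as $E'$.

Put $w_i(s):=S_\ve(s)x_i-S_\ve(s)y$. Summing \eqref{equ:avg} over $i$, we find a single time $s\in[t,t+1]$ at which
\[
\sum_{i=1}^p\|w_i(s)\|_1^2\leq pL^2r^2.
\]
Hence $\|w_i(s)\|_1\leq2Lr$ for at least $p/2$ indices $i$. On the other hand, \eqref{equ:lip} gives, for $i\neq j$,
\[
\|w_i(s)-w_j(s)\|\geq L^{-1}\|S_\ve(t+1)x_i-S_\ve(t+1)x_j\|>\frac{r}{2L}.
\]
So at least $p/2$ of the points $w_i(s)/(2Lr)$ lie in the unit ball of $H^1$, and their mutual $L^2$-distances exceed $1/(4L^2)$. Thus $p\leq N$.
\end{proof}

Next we choose initial data that serve all values of $\ve$ at once.

\begin{lemma}\label{lem:seeds}
There are $Q\geq1$ and finite sets $Y_n\subset B$, $n\geq1$, all independent of $\ve$, such that $\#Y_n\leq Q^n$ and
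\begin{equation}\label{equ:net}
\dist_0\big(S_\ve(n)B,\,S_\ve(n)Y_n\big)\leq(\rho+2)2^{-n},\qquad\ve\in J.
\end{equation}
\end{lemma}

\begin{proof}
First fix $\ve$ and put $Y_{0,\ve}:=\{0\}$. Given $Y_{n,\ve}$, apply Lemma~\ref{lem:count} with $t=n$ and $r=\rho2^{-n}$ to each $y\in Y_{n,\ve}$, and let $Y_{n+1,\ve}$ be the union of the resulting sets $E'$. By induction,
\[
\#Y_{n,\ve}\leq N^n,\qquad\dist_0\big(S_\ve(n)B,\,S_\ve(n)Y_{n,\ve}\big)\leq\rho2^{-n}.
\]
Now take a set $J_n\subset J$ of at most $C(2L)^{2n}$ points such that every $\ve\in J$ lies within $(2L)^{-2n}$ of some $\ve'\in J_n$, and let $Y_n:=\bigcup_{\ve'\in J_n}Y_{n,\ve'}$. For such $\ve$ and $\ve'$, \eqref{equ:lip} gives $\|S_\ve(n)x-S_{\ve'}(n)x\|\leq2^{-n}$ for all $x\in B$. The triangle inequality yields \eqref{equ:net}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{the:robust}
Under the assumptions of Section~\ref{subsec:assum}, the semigroups $S_\ve(t)$, $\ve\in J$, have exponential attractors $\mathcal{M}_\ve$ such that
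\begin{enumerate}
\item $\dimF\mathcal{M}_\ve\leq C$;
\item $\dist(S_\ve(t)D,\mathcal{M}_\ve)\leq C_De^{-\alpha t}$ for every bounded $D\subset H^1$ and all $t\geq0$;
\item $\dist_{\mathrm{sym}}(\mathcal{M}_\ve,\mathcal{M}_{\ve'})\leq C|\ve-\ve'|^\theta$ for all $\ve,\ve'\in J$.
\end{enumerate}
The constants $C$, $C_D$, $\alpha>0$, and $\theta\in(0,1)$ do not depend on $\ve$ or $\ve'$.
\end{theorem}

\begin{proof}
Define
\[
X_\ve:=\{S_\ve(t)y:\ n\geq1,\ y\in Y_n,\ t\geq n\}\subset\mathcal{K},
\]
and let $\mathcal{M}_\ve\subset\mathcal{K}$ be the closure of $X_\ve$ in $H^1$. This set is compact. It is semi-invariant because $X_\ve$ is semi-invariant and $S_\ve(t)$ is continuous.

For $k\geq1$, let $X_{\ve,k}$ be defined like $X_\ve$, with the added restriction $t\leq k+T$. Then $X_{\ve,k}\supset S_\ve(k)Y_k$. If $t>k+T$ and $y\in B$, then $S_\ve(t)y=S_\ve(k)S_\ve(t-k)y\in S_\ve(k)B$. Hence, by \eqref{equ:net},
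\begin{equation}\label{equ:trunc}
\dist_0(X_\ve,X_{\ve,k})\leq C2^{-k}.
\end{equation}

\emph{Proof of (1).} The set $X_{\ve,k}$ consists of at most $(k+T)Q^{k+T}$ arcs of trajectories, parametrised by subintervals of $[1,k+T]$. Sample each arc at time steps $4^{-k}$. This gives at most $(k+T)^2Q^{k+T}4^k$ points of $X_\ve$. By \eqref{equ:holder} and \eqref{equ:trunc}, each point of $X_\ve$ is within $C2^{-k}$ of one of them in $L^2$. By \eqref{equ:upgrade}, the $H^1$-balls of radius $C2^{-k/9}$ about these points cover $\mathcal{M}_\ve$. Therefore $\dimF\mathcal{M}_\ve\leq9\log_2(4Q)$.

\emph{Proof of (2).} Suppose that $\|u_0\|_1\leq K$ for all $u_0\in D$. For $t\leq t_K+1$, the distance is bounded by \eqref{equ:bound}. Otherwise write $t=t_K+n+s$ with $n\geq1$ and $0\leq s<1$. For $u_0\in D$ we have $x:=S_\ve(t_K)u_0\in B$. By \eqref{equ:net} and \eqref{equ:lip}, some $y\in Y_n$ satisfies
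\[
\|S_\ve(n+s)x-S_\ve(n+s)y\|\leq L\|S_\ve(n)x-S_\ve(n)y\|\leq C2^{-n}.
\]
Here $S_\ve(n+s)x=S_\ve(t)u_0\in\mathcal{K}$ and $S_\ve(n+s)y\in X_\ve$. So \eqref{equ:upgrade} gives (2) with $\alpha=\frac19\ln2$.

\emph{Proof of (3).} Let $\delta:=|\ve-\ve'|$. Since $\mathcal{K}$ is bounded, we may assume that $0<\delta<1$. For each point $S_\ve(t)y$ of $X_{\ve,k}$, the point $S_{\ve'}(t)y$ belongs to $X_{\ve'}$, because the sets $Y_n$ do not depend on the parameter. Thus \eqref{equ:trunc} and \eqref{equ:lip} give
\[
\dist_0(X_\ve,X_{\ve'})\leq C2^{-k}+L^{k+T}\delta^{1/2}.
\]
Choose $k\geq1$ with $(2L)^{-k}\leq\delta^{1/2}<(2L)^{1-k}$. The right-hand side is then at most $C2^{-k}\leq C\delta^{1/(2\log_2(2L))}$. Applying \eqref{equ:upgrade}, taking closures, and exchanging $\ve$ and $\ve'$, we obtain (3) with $\theta=1/(18\log_2(2L))$.
\end{proof}

\begin{corollary}\label{cor:limit}
We have $\dimF\mathcal{A}_\ve\leq C$ for all $\ve\in J$. If $d\leq2$ and $J=[0,\ve^*]$, then $\mathcal{M}_0$ is an exponential attractor for the LLB equation ($m=3$) or the convective Allen--Cahn equation ($m=1$), and $\dist_{\mathrm{sym}}(\mathcal{M}_\ve,\mathcal{M}_0)\leq C\ve^\theta$.
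\end{corollary}

\begin{proof}
The set $\mathcal{A}_\ve$ is bounded and invariant, so Theorem~\ref{the:robust}(2) gives $\mathcal{A}_\ve\subset\mathcal{M}_\ve$. The second statement is Theorem~\ref{the:robust} with $\ve'=0$.
\end{proof}

For $d\leq2$ and $J=[0,\sigma/\kappa_1]$, Theorem~\ref{the:robust} gives \cite[Theorem~5.4]{GST}. For $d\leq3$ and $J=\{\ve\}$ with $\ve>0$, it gives \cite[Theorem~5.3]{GST}.

\appendix

\section{Further results for positive \texorpdfstring{$\ve$}{epsilon}}\label{sec:app}

For a fixed $\ve>0$ the equation is semilinear, and linear theory improves the regularity.

\begin{proposition}
Fix $\ve>0$ and $d\leq3$. If $u_0\in V^2$, then the solution is strong: for all $T>0$,
\[
u\in H^1(0,T;L^2)\cap C([0,T];V^2)\cap L^2(0,T;V^4).
\]
The sets $\mathcal{A}_\ve$ and $\mathcal{M}_\ve$ are compact and of finite fractal dimension in $H^2$. They attract bounded subsets of $H^1$ in the $H^2$ norm, and for $\mathcal{M}_\ve$ the rate is exponential.
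\end{proposition}

\begin{proof}
Here the constants may depend on $\ve$. Let $\|u_0\|_1\leq K$. Since $f$ maps $V^2$ into itself, \eqref{equ:abs} can be written as
\[
\partial_tu+\ve A^2u=Z:=\sigma H(u)-\ve Af(u)-\gamma u\times H(u)+G_\ve(u).
\]
From $|\Delta f(u)|\leq C(1+|u|^2)|\Delta u|+C|u||\nabla u|^2$, together with \eqref{equ:fG} and $\|u\|_2^2\leq\|u\|_1\|u\|_3$, we get
\[
\|Z\|\leq C_K\min\big\{1+\|u\|_3,\ 1+\|u\|_2^3\big\}.
\]
As in Theorem~\ref{the:sol}, $\int_t^{t+1}\|u\|_3^2\leq C_K$, and hence $\int_t^{t+1}\|Z\|^2\leq C_K$. The energy estimate for the linear equation gives the first claim. Started at a time $s\in(t-\frac12,t)$ at which $\|u(s)\|_2\leq C_K$, it also gives $\|u(t)\|_2\leq C_K$ for $t\geq\frac12$. Thus $\|Z(t)\|\leq C_K$ for $t\geq\frac12$.

Duhamel's formula and the bound $\|e^{-\ve sA^2}v\|_3\leq Cs^{-3/4}\|v\|$, $0<s\leq1$, now give $\|u(t)\|_3\leq C_K$ for $t\geq1$. In particular, $\mathcal{M}_\ve$ is bounded in $V^3$. The remaining claims follow from $\|v\|_2^2\leq\|v\|_1\|v\|_3$.
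\end{proof}

The bound $\dimF\mathcal{A}_\ve\leq C\ve^{-4d}$ is proved in \cite[Theorem~4.12]{GST}. For $d\leq2$, Corollary~\ref{cor:limit} is stronger. For $d=3$, we can apply the counting argument with a short time step.

\begin{proposition}
If $d=3$ and $0<\ve\leq1$, then $\dimF\mathcal{A}_\ve\leq C\ve^{-9}$, where $C$ does not depend on $\ve$.
\end{proposition}

\begin{proof}
The constants in \eqref{equ:est1} and \eqref{equ:est2pre} do not involve $\ve_*$, and the right-hand side of \eqref{equ:est2pre} is at most $Ca/\ve$. So for large $t$, and by invariance for all $t\geq0$, trajectories in $\mathcal{A}_\ve$ satisfy
\[
\|u(t)\|_1^2+\int_t^{t+1}\big(\|u\|_2^2+\ve\|H(u)\|_1^2\big)\ds\leq C\ve^{-1}.
\]
By \eqref{equ:fG}, $\|u\|_3\leq C(\|H(u)\|_1+\ve^{-1}\|u\|_2)$, and so $\int_t^{t+1}\|u\|_3^2\leq C\ve^{-3}$. Let $\ell:=\ve^6$. From $\|u\|_2^2\leq\|u\|_1\|u\|_3$ we get $\int_t^{t+\ell}\|u\|_2^2\leq C\ve^{-2}\ell^{1/2}=C\ve$. Hence $\int_t^{t+\ell}\Gamma\leq C$ for any two trajectories in $\mathcal{A}_\ve$.

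In Lemma~\ref{lem:diff}, the number $\ve_*$ enters only through $I_2$, and $|I_2|\leq\frac\ve2\|Aw\|^2+C\ve^{-1}M^2\|w\|^2$. Therefore \eqref{equ:est3} holds with a constant independent of $\ve$ if $\Gamma$ is replaced by $\Gamma+\ve^{-2}$. On $\mathcal{A}_\ve$, estimates \eqref{equ:lip} and \eqref{equ:avg} thus hold over time steps of length $\ell$, with $L$ independent of $\ve$.

We repeat the proof of Lemma~\ref{lem:count} with $\mathcal{A}_\ve$ in place of $B$ and $t+\ell$ in place of $t+1$. The radius $2Lr$ becomes $2Lr\ell^{-1/2}$, so now $N=2P\big(\ell^{1/2}/(4L^2)\big)$. The entropy bound for the embedding $H^1\subset L^2$ states that $\log P(\delta)\leq C\delta^{-d}$ for $0<\delta\leq1$; see \cite[Section~3.3]{EdmTri96}. Hence $\log_2N\leq C\ve^{-9}$. By iteration, $\mathcal{A}_\ve=S_\ve(n\ell)\mathcal{A}_\ve$ is covered by $N^n$ balls of $L^2$ of radius $C2^{-n}$ with centres in $\mathcal{A}_\ve$. Since $\mathcal{A}_\ve$ is bounded in $V^{9/8}$, \eqref{equ:interp} gives $\dimF\mathcal{A}_\ve\leq9\log_2N$.
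\end{proof}

\end{document}
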